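\documentclass[leqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\id}{id}

\newcommand{\scru}{\mathscr{U}}
\newcommand{\vu}{\mathcal{V}(\mathscr{U})}
\newcommand{\vm}{\mathcal{V}^m(\mathscr{U})}
\newcommand{\gv}{|\mathcal{V}(\mathscr{U})|}
\newcommand{\pfin}{\mathcal{P}^{\mathrm{fin}}(X)}
\newcommand{\cech}{\check{\mathrm{C}}}
\newcommand{\bbr}{\mathbb{R}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{recallthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Vietoris thickenings and complexes are homotopy equivalent]{A short proof that Vietoris thickenings and complexes are homotopy equivalent}
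\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An open cover $\scru$ of a metric space determines a simplicial complex $\vu$ and a space of probability measures $\vm$ with the same points as $\gv$. Gillespie proved that the natural bijection $\gv\to\vm$ is a weak homotopy equivalence when $\scru$ is uniformly bounded. We give a short proof of this theorem by writing down a homotopy inverse, using one partition of unity and two straight-line homotopies. The proof shows that the bijection is a homotopy equivalence for every open cover of every metric space.
\end{abstract}

\maketitle

\section{Introduction}

Vietoris--Rips and \v{C}ech complexes record the shape of a metric space $X$ at a chosen scale, and they are the usual input to persistent homology. Each is the Vietoris complex $\vu$ of an open cover $\scru$ of $X$. The realization $\gv$ treats $X$ as a discrete set of vertices. Adamaszek, Adams, and Frick \cite{AAF} proposed to retain the topology of $X$ by viewing the points of a complex as probability measures and using the Wasserstein distance between them. For $\vu$ this gives the metric thickening $\vm$, and one wants to know whether the change of topology affects the homotopy type.

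Adams, M\'emoli, Moy, and Wang \cite{AMMW} showed that, for totally bounded $X$, it does not affect the undecorated Vietoris--Rips and \v{C}ech persistence diagrams. Adams, Frick, and Virk \cite{AFV} proved that $\gv$ and $\vm$ have isomorphic homotopy groups if $X$ is separable and $\scru$ is \emph{uniformly bounded}, meaning that $\sup_{U\in\scru}\operatorname{diam}(U)<\infty$. Gillespie \cite[Theorem 1]{Gillespie} then proved that the natural bijection $\gv\to\vm$ is a weak homotopy equivalence for all metric spaces and all uniformly bounded open covers. His argument passes through a third topology on the complex. It subdivides a cube mapped into $\vm$ by a Freudenthal--Kuhn triangulation, in order to bound the number of simplices at a vertex, and deforms the map one skeleton at a time while controlling the mass outside certain members of $\scru$. More recently, Adams, Karassev, and Virk \cite{AKV} combined Gillespie's theorem with dimension theory to obtain a homotopy equivalence when $X$ is in addition Polish and finite-dimensional.

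We prove Gillespie's theorem by constructing a homotopy inverse directly. This gives a stronger statement at no extra cost.

\begin{introthm}\label{mainthm}
Let $X$ be a metric space and let $\scru$ be an open cover of $X$. Then $\id:\gv\to\vm$ is a homotopy equivalence, and in particular a weak homotopy equivalence.
\end{introthm}

The two covers described in Section~\ref{complexes} give the following, which was conjectured for separable $X$ in \cite[Section 1]{AFV}. To our knowledge it had remained open in general.

\begin{introcor}\label{maincor}
The natural bijections $|{\VR(X;r)}|\to\VR^m(X;r)$ and $|\cech(X;r)|\to\cech^m(X;r)$ are homotopy equivalences for all metric spaces $X$ and all $r>0$.
\end{introcor}

The difficulty is that a measure $\nu$ close to $\mu$ may have light atoms far from $\supp(\mu)$. We deal with it by selecting a single atom $s(\nu)$ of each measure $\nu$, in such a way that $s(\nu)$ approaches $\supp(\mu)$ whenever $\nu$ approaches $\mu$. A greedy rule does this. Averaging the selected atoms with a partition of unity on $\vm$ gives the homotopy inverse. No triangulation, induction over skeleta, homotopy extension, or nerve theorem is involved. Besides elementary topology, we use only Kantorovich--Rubinstein duality on a finite set and the existence of partitions of unity on a metric space.

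Several of the ingredients have precedents. Reweighting a measure by a Lipschitz function and moving linearly to the result is the ``pumping'' of \cite[Lemma 4.3]{AFV}, which is also central to \cite{Gillespie}; we include a short proof of its continuity. Partitions of unity on $X$ are used to compare thickenings in \cite{AMMW}. Our averaging formula is of the kind used by Dugundji \cite{Dugundji}, and we control it by the standard largest-radius argument for star refinements. Using local finiteness to return to the CW topology is also classical; compare \cite{Milnor}. Finally, the selection of atoms is an elementary instance of a theorem of Michael \cite{Michael}, as explained in Remark~\ref{michael}.

\subsection*{Outline}

Section~\ref{notation} contains the definitions and two routine continuity lemmas. The atoms are selected in Section~\ref{selecting}, and Theorem~\ref{mainthm} is proved in Section~\ref{equivalence}.

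\section{Notation and preliminaries}\label{notation}

Throughout, $(X,d)$ is a metric space, which we may assume nonempty, and $\scru$ is an open cover of $X$. We write $B(x;r)$ for an open ball in $X$ and $I$ for $[0,1]$.

Every open cover $\{W_a\}$ of a metric space has a \emph{subordinate partition of unity} \cite[Theorems 41.4 and 41.7]{Munkres}. This is a family of continuous functions $\rho_a$ with values in $I$ and with sum $1$, whose closed supports form a locally finite family and satisfy $\supp(\rho_a)\subseteq W_a$.

\subsection{Vietoris complexes}\label{complexes}

The simplices of the \emph{Vietoris complex} $\vu$ are the nonempty finite subsets of members of $\scru$. The cover by all open sets of diameter less than $r$ gives the open Vietoris--Rips complex $\VR(X;r)$, and the cover by all open $r$-balls gives the \v{C}ech complex $\cech(X;r)$.

Let $\pfin$ be the set of finitely supported probability measures on $X$. The points of $\supp(\mu)$ are the \emph{atoms} of $\mu$, and $\delta_x$ is the unit mass at $x$. Reading barycentric coordinates as masses, we identify $\gv$ with the set of $\mu\in\pfin$ supported in some member of $\scru$. It carries the CW topology, so a function on $\gv$ is continuous if it is continuous on each closed simplex $|\sigma|$. Likewise, a function on $\gv\times I$ is continuous if it is continuous on each $|\sigma|\times I$ \cite[Theorem A.6]{Hatcher}.

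\subsection{Vietoris metric thickenings}

The $1$-Wasserstein distance on $\pfin$ is $d_W(\mu,\nu)=\inf_\gamma\sum_{x,y}\gamma(x,y)d(x,y)$, where $\gamma$ ranges over the probability measures on $\supp(\mu)\times\supp(\nu)$ with marginals $\mu$ and $\nu$. The \emph{Vietoris metric thickening} $\vm$ is the set $\gv$ with the metric $d_W$. For the two covers above it is denoted $\VR^m(X;r)$ and $\cech^m(X;r)$.

It is convenient to place $\pfin$ in a normed space, in the manner of Arens and Eells \cite{AE}. Let $E$ be the vector space of finite real combinations $m=\sum_ia_i\delta_{x_i}$. For $f:X\to\bbr$, write
$$m(f)=\sum_ia_if(x_i)\in\bbr\qquad\text{and}\qquad fm=\sum_ia_if(x_i)\delta_{x_i}\in E.$$
Fix $o\in X$, let $L$ be the set of $1$-Lipschitz functions $f:X\to\bbr$ with $|f(o)|\leq1$, and give $E$ the norm $\|m\|=\sup_{f\in L}|m(f)|$. Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Villani} says that
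\begin{equation}\label{duality}
d_W(\mu,\nu)=\sup\{\nu(f)-\mu(f): f\text{ is $1$-Lipschitz}\}=\|\nu-\mu\|.
\end{equation}
Only duality on the finite set $S=\supp(\mu)\cup\supp(\nu)$ is needed, since a $1$-Lipschitz function $f$ on $S$ extends to $X$ by $x\mapsto\min_{y\in S}(f(y)+d(x,y))$. Thus $\vm$ is a metric subspace of $E$. In particular, straight-line homotopies are continuous.

\begin{lemma}\label{finite}
The map $\id:\gv\to\vm$ is continuous. For each finite $F\subseteq X$, the two spaces induce the same topology on their subset of measures supported in $F$.
\end{lemma}

\begin{proof}
On each simplex, $\id$ is an affine map into $E$ and so is continuous. The measures supported in $F$ form a finite subcomplex, and a continuous injection of a compact space into a metric space is an embedding.
\end{proof}

\begin{lemma}\label{weight}
Let $c\in X$, $r>0$, and $\phi(x)=\max\{r-d(x,c),0\}$. Then the linear maps $m\mapsto\phi m$ and $m\mapsto m(\phi)$ are continuous on $E$.
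\end{lemma}

\begin{proof}
Let $f\in L$. On $B(c;r)$ we have $|f|\leq C$, where $C=1+d(o,c)+r$. So for $x\in X$ and $y\in B(c;r)$,
\begin{align*}
|f(x)\phi(x)-f(y)\phi(y)|&\leq\phi(x)\,|f(x)-f(y)|+|f(y)|\,|\phi(x)-\phi(y)|\\
&\leq(r+C)\,d(x,y).
\end{align*}
Since $f\phi$ vanishes outside $B(c;r)$ and $|f(o)\phi(o)|\leq r$, it follows that $f\phi/(r+C)\in L$. Hence $\|\phi m\|\leq(r+C)\|m\|$. Also $|m(\phi)|\leq\|\phi m\|$, because $1\in L$.
\end{proof}

\section{Selecting an atom of each measure}\label{selecting}

The heaviest atom of $\nu$ would be the wrong choice: when the mass near $\supp(\mu)$ is spread over many points, a distant atom can outweigh each of them. Instead we take a heaviest cluster of atoms, then a heaviest smaller cluster inside it, and so on. The resulting function need not be continuous.

\begin{lemma}\label{select}
There is a function $s:\pfin\to X$ such that $s(\nu)\in\supp(\nu)$ for every $\nu$, and such that for every $\mu\in\pfin$,
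$$d\big(s(\nu),\supp(\mu)\big)\to0\quad\text{as}\quad d_W(\mu,\nu)\to0.$$
\end{lemma}

\begin{proof}
Given $\nu$, put $A_0=\supp(\nu)$. For $j\geq1$, choose $A_j$ to have the largest $\nu$-mass among the subsets of $A_{j-1}$ of diameter at most $2/j$. These sets are finite, nonempty, and nested, so we may choose $s(\nu)\in\bigcap_jA_j$.

Fix a measure $\mu$ with $N$ atoms and an integer $k\geq1$. Let $T$ be the union of the $N$ open balls of radius $1/k$ about these atoms, and put $\eta=\nu(X\setminus T)$. Taking $f=d(\,\cdot\,,\supp(\mu))$ in \eqref{duality} gives $\eta\leq k\,d_W(\mu,\nu)$. For $1\leq j\leq k$, each of the $N$ balls meets $A_{j-1}$ in a set of diameter at most $2/j$, whose mass is therefore at most $\nu(A_j)$. Thus
$$\nu(A_{j-1})\leq N\nu(A_j)+\eta\qquad(1\leq j\leq k).$$
If $A_k$ misses $T$, then $\nu(A_k)\leq\eta$, and these inequalities give
$$1=\nu(A_0)\leq(N+1)^k\eta\leq k(N+1)^k\,d_W(\mu,\nu).$$
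So for all $\nu$ sufficiently close to $\mu$, the set $A_k$ meets $T$. As $A_k$ contains $s(\nu)$ and has diameter at most $2/k$, we then have $d(s(\nu),\supp(\mu))<3/k$.
\end{proof}

\begin{remark}\label{michael}
Michael \cite{Michael} proved that a lower semicontinuous map from a paracompact space to the nonempty complete subsets of a metric space contains an upper semicontinuous map with nonempty compact values. Applied to $\nu\mapsto\supp(\nu)$, this also yields Lemma~\ref{select}. We do not rely on that theorem.
\end{remark}

\section{The natural bijection is a homotopy equivalence}\label{equivalence}

We now construct the homotopy inverse $g$, together with a map $h$ such that $h(\nu)$ shares one simplex with $\nu$ and another with $g(\nu)$.

\begin{lemma}\label{maps}
There are continuous maps $g,h:\vm\to\vm$ such that for every $\nu\in\vm$,
\begin{enumerate}
\item $\supp(h(\nu))\subseteq\supp(\nu)$,
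\item $g(\nu)$ and $h(\nu)$ are supported in a common member of $\scru$,
\item on some neighborhood of $\nu$, all values of $g$ are supported in one finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\mu\in\vm$, choose $U_\mu\in\scru$ containing $\supp(\mu)$. Since $U_\mu$ is open, it contains the $\epsilon$-neighborhood of the finite set $\supp(\mu)$ for some $\epsilon>0$. By Lemma~\ref{select}, we can therefore choose $r_\mu>0$ so small that
\begin{equation}\label{radius}
B(s(\nu);r_\mu)\subseteq U_\mu\quad\text{whenever}\quad d_W(\mu,\nu)<2r_\mu.
\end{equation}
Put $\phi_\mu(x)=\max\{r_\mu-d(x,s(\mu)),0\}$ and
$$W_\mu=\{\nu\in\vm: d_W(\mu,\nu)<r_\mu\text{ and }\nu(\phi_\mu)>0\}.$$
This set is open by Lemma~\ref{weight}, and it contains $\mu$ because $s(\mu)$ is an atom of $\mu$. Take a partition of unity $\{\rho_\mu\}$ subordinate to the cover $\{W_\mu\}$ of $\vm$, and define probability measures
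$$g(\nu)=\sum_\mu\rho_\mu(\nu)\,\delta_{s(\mu)},\qquad
h(\nu)=\sum_\mu\rho_\mu(\nu)\,\frac{\phi_\mu\nu}{\nu(\phi_\mu)},$$
where a term is read as zero if $\rho_\mu(\nu)=0$. The term indexed by $\mu$ is continuous on $W_\mu$, by Lemma~\ref{weight}, and vanishes outside the closed set $\supp(\rho_\mu)\subseteq W_\mu$. The sums are locally finite, so $g$ and $h$ are continuous maps into $E$ and (iii) holds. Property (i) is clear from the formula for $h$.

For (ii), fix $\nu$. Among the finitely many $\mu$ with $\rho_\mu(\nu)>0$, let $\lambda$ be one for which $r_\lambda$ is largest. Each of these $\mu$ satisfies
$$d_W(\lambda,\mu)\leq d_W(\lambda,\nu)+d_W(\nu,\mu)<r_\lambda+r_\mu\leq2r_\lambda,$$
so \eqref{radius} gives $B(s(\mu);r_\mu)\subseteq B(s(\mu);r_\lambda)\subseteq U_\lambda$. Both $\delta_{s(\mu)}$ and $\phi_\mu\nu$ are supported in $B(s(\mu);r_\mu)$. Hence $g(\nu)$ and $h(\nu)$ are supported in $U_\lambda$, and in particular they belong to $\vm$.
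\end{proof}

\begin{recallthm}
Let $X$ be a metric space and let $\scru$ be an open cover of $X$. Then $\id:\gv\to\vm$ is a homotopy equivalence, and in particular a weak homotopy equivalence.
\end{recallthm}

\begin{proof}
Take $g$ and $h$ from Lemma~\ref{maps}. By (iii) and Lemma~\ref{finite}, $g$ is continuous as a map $\vm\to\gv$. Define
$$H(\nu,t)=
\begin{cases}
(1-2t)\,\nu+2t\,h(\nu), & 0\leq t\leq1/2,\\
(2-2t)\,h(\nu)+(2t-1)\,g(\nu), & 1/2\leq t\leq1.
\end{cases}$$
The first segment lies in $\vm$ by (i), and the second by (ii). Thus $H$ is a homotopy from the identity of $\vm$ to $\id\circ g$.

The same formula works on the complex. Let $\sigma$ be a simplex of $\vu$. By Lemma~\ref{finite}, the restriction $H:|\sigma|\times I\to\vm$ is continuous and $|\sigma|$ is compact in $\vm$. By compactness and (iii), the measures in $g(|\sigma|)$ are supported in one finite set $F$. By (i), those in $H(|\sigma|\times I)$ are then supported in $\sigma\cup F$. Lemma~\ref{finite} now shows that $H:|\sigma|\times I\to\gv$ is continuous. Since $\sigma$ was arbitrary, $H$ is also a homotopy from the identity of $\gv$ to $g\circ\id$.
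\end{proof}

Gillespie \cite[Section 6]{Gillespie}, following \cite{AFV}, asked whether $\vm$ has the homotopy type of a CW complex, and whether it is an absolute neighborhood retract. Theorem~\ref{mainthm} answers the first question affirmatively. We do not address the second, which is answered in \cite{AKV} for uniformly bounded covers of finite-dimensional Polish spaces.

\begin{thebibliography}{99}

\bibitem{AAF}
M.~Adamaszek, H.~Adams, and F.~Frick, \emph{Metric reconstruction via optimal transport}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 597--619.

\bibitem{AFV}
H.~Adams, F.~Frick, and \v{Z}.~Virk, \emph{Vietoris thickenings and complexes have isomorphic homotopy groups}, J. Appl. Comput. Topol. \textbf{7} (2023), 221--241.

\bibitem{AKV}
H.~Adams, A.~Karassev, and \v{Z}.~Virk, \emph{Vietoris thickenings and complexes of manifolds are homotopy equivalent}, preprint (2025), arXiv:2512.23108.

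\bibitem{AMMW}
H.~Adams, F.~M\'emoli, M.~Moy, and Q.~Wang, \emph{The persistent topology of optimal transport based metric thickenings}, Algebr. Geom. Topol. \textbf{24} (2024), 393--447.

\bibitem{AE}
R.~F. Arens and J.~Eells, Jr., \emph{On embedding uniform and topological spaces}, Pacific J. Math. \textbf{6} (1956), 397--403.

\bibitem{Dugundji}
J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{Gillespie}
P.~Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, J. Appl. Comput. Topol. \textbf{8} (2024), 35--53, arXiv:2303.01019.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Michael}
E.~Michael, \emph{A theorem on semi-continuous set-valued functions}, Duke Math. J. \textbf{26} (1959), 647--651.

\bibitem{Milnor}
J.~Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

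\bibitem{Munkres}
J.~R. Munkres, \emph{Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{Villani}
C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics, vol.~58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
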